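\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Or}{{\cal O}}

\begin{document}

\title{Exact modes and reflection without phase shift\\ at a condensate border}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact solution of the Bogoliubov--de Gennes problem for a condensate in a linear potential. The modes obey a second differential equation, in the energy, which determines them at each point from the local value and slope of the condensate. We prove that their reflection phase shift vanishes at all energies, as had been observed numerically. The modes are complete, and there are no bound states or resonances at the border. Each mode extends to a time-periodic solution of the full Gross--Pitaevskii equation: sound of arbitrary amplitude returns from the border with no shift in phase or frequency and with no harmonics in the far field.
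\end{abstract}

\section*{Introduction}

Where the chemical potential of a trapped Bose gas crosses the confining potential, the Thomas--Fermi profile is rounded off in a boundary layer \citep{Dalfovo96,Fetter98}. The shape of this layer is universal, being the solution of the second Painlev\'e equation singled out by \citet{Hastings80}. A phonon that arrives from the bulk turns into a single particle there, climbs the potential and comes back. For the Schr\"odinger equation, such a connection problem is settled by the Airy function. The Bogoliubov--de Gennes (BdG) equations are of fourth order and have transcendental coefficients, and to our knowledge no counterpart has been available.

\citet{Diallo15} approached the problem with an adiabatic basis. They computed an extended phase mode and a localised density mode, the latter perturbatively, and found that the density mode is excited without resonance and changes the local fluctuation spectrum. \citet{Henkel25} included non-adiabatic corrections and compared several barriers. He found that the linear potential is exceptional: its reflection phase shift is zero within numerical accuracy.

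In this paper we solve the linear-potential problem without approximation and prove that the phase shift is exactly zero. We obtain the tunnelling amplitudes, the Green function, the completeness relation and the density spectrum. We then go beyond Bogoliubov theory and show that the reflection law holds at any amplitude.

The underlying reason is that a linear potential preserves the integrability of the nonlinear Schr\"odinger equation \citep{Chen76}. Our equation in the energy is built from the recursion operator of \citet{AKNS74}. Together with the BdG system, it forms a $4\times4$ Lax pair for Painlev\'e~II. Pairs of this size also occur in random matrix theory \citep{Liechty16}, and we do not claim that ours is inequivalent to them. The $2\times2$ pair of \citet{Flaschka80} has been applied to stationary condensates by \citet{Kanada26}. A link between integrability and anomalous scattering of linear waves is known for solitons \citep{Koller13}.

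Section~\ref{s:model} sets up the problem and states the connection formulas, which are proved in Sec.~\ref{s:modes}. Waves of finite amplitude are treated in Sec.~\ref{s:nonlinear}, and response and fluctuations in Sec.~\ref{s:applications}. The longer proofs for these two sections are in the appendices.

\section{Model}
\label{s:model}

We use the units of \citet{Diallo15}, in which the Gross--Pitaevskii equation (GPE) is
\begin{equation}
\ii\,\partial_t\psi=-\psi''-z\psi+|\psi|^2\psi .
\label{eq:GPE}
\end{equation}
A prime denotes $\partial_z$ and a dot will denote $\partial_E$. Positive constants $C$ and $\nu$ may change from line to line.

\subsection{Condensate profile}

There is a unique real stationary solution $\phi$ with $\phi\to0$ for $z\to-\infty$ and $\phi\sim\sqrt z$ for $z\to+\infty$. It is positive, and \citep{Hastings80,Deift95}
\begin{align}
z\to-\infty:\quad&\phi=\sqrt2\,\Ai(-z)+\Or(\ee^{-2|z|^{3/2}}),
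\label{eq:phi-dilute}\\
z\to+\infty:\quad&\phi=\sqrt z\,\big[1-\tfrac18z^{-3}+\Or(z^{-6})\big].
\label{eq:phi-dense}
\end{align}
The error in Eq.~\eqref{eq:phi-dilute} follows by variation of constants with $\phi^3$ as a source, and its derivative obeys the same bound. The expansion \eqref{eq:phi-dense} may be differentiated. We abbreviate $c=\phi^2-z$, so that
\begin{equation}
\phi''=c\phi,\qquad c'=2\phi\phi'-1 .
\label{eq:c}
\end{equation}
On the dense side, $c=\Or(z^{-2})$ and $c'=\Or(z^{-3})$.

\subsection{Connection problem for Bogoliubov modes}

Linearise around $\phi$ with the perturbation $u\,\ee^{-\ii Et}+v^*\ee^{\ii Et}$. The density and phase amplitudes $f=(u+v)/\sqrt2$ and $g=(u-v)/\sqrt2$ solve the BdG equations
\begin{equation}
H_3f=Eg,\quad H_1g=Ef,\qquad
H_1=-\partial_z^2+c,\quad H_3=H_1+2\phi^2 .
\label{eq:BdG}
\end{equation}
Note that $H_1=Q^\dagger Q$ with $Q=\partial_z-\phi'/\phi$. \citet{Diallo15} characterise the physical mode by
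\begin{align}
z\to-\infty:\quad&u\simeq\alpha\Ai(-z-E),\qquad v\simeq\beta\Ai(E-z),
\nonumber\\
z\to+\infty:\quad&g\simeq\sqrt{\pi z}\,\big[J_0(E\sqrt{2z})\cos\delta-Y_0(E\sqrt{2z})\sin\delta\big].
\label{eq:bc}
\end{align}
The connection problem is to find $\alpha$, $\beta$ and $\delta$ as functions of $E$. We shall construct a solution $(u_E,v_E)$ with the following properties.
\begin{itemize}
\item[(i)] It is an entire function of $E$. Its Taylor coefficients are polynomials in $z$, $\phi(z)$ and $\phi'(z)$, given by the recursion \eqref{eq:recursion}.
\item[(ii)] For any complex $E$, every solution that grows at most like a power of $|z|$ at both ends is a multiple of it.
\item[(iii)] Uniformly for real $E$ in bounded sets, we have for $z\to-\infty$
\begin{equation}
\begin{pmatrix}u_E\\v_E\end{pmatrix}
=\sqrt\pi\begin{pmatrix}\Ai(-z-E)\\-\Ai(E-z)\end{pmatrix}+\Or(\ee^{-|z|^{3/2}}),
\label{eq:dilute}
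\end{equation}
and for $z\to+\infty$
\begin{equation}
\begin{pmatrix}u_E\\v_E\end{pmatrix}
=\sqrt{\frac{\pi z}2}\,J_0(E\sqrt{2z})\begin{pmatrix}1\\-1\end{pmatrix}+\Or(z^{-1/2}).
\label{eq:dense}
\end{equation}
\end{itemize}
The leading term in Eq.~\eqref{eq:dense} oscillates with an amplitude of order $z^{1/4}$. Comparison with Eq.~\eqref{eq:bc} therefore gives
\begin{equation}
\delta(E)=0,\qquad\alpha(E)=-\beta(E)=\sqrt\pi\qquad\text{for all }E>0 .
\label{eq:main}
\end{equation}

\section{Exact phase and density modes}
\label{s:modes}

The plan is to integrate in the energy at fixed position, starting from $E=0$ where phase and density decouple.

\subsection{A differential equation in the energy}

Write Eqs.~\eqref{eq:BdG} as $Z'=UZ$ for the column $Z=(f,g,f',g')$. They conserve the Wronskian
\[
W[Z,\hat Z]=f\hat f'-f'\hat f+g\hat g'-g'\hat g .
\]
They also imply the continuity equation
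\begin{equation}
w'=\phi f,\qquad\text{where}\quad w=(\phi'g-\phi g')/E .
\label{eq:w}
\end{equation}
Now regard the four components of $Z$ as independent functions of $E$, and consider
\begin{equation}
\begin{aligned}
\dot f&=g', &\qquad \dot f'&=cg-Ef,\\
\dot g&=f'-2\phi w, & \dot g'&=cf-Eg-2\phi'w .
\end{aligned}
\label{eq:flow}
\end{equation}
We abbreviate this system as $\dot Z=AZ$. It is compatible with the BdG equations:
\begin{equation}
A'+AU=UA+\dot U .
\label{eq:compatible}
\end{equation}

To see this, take any BdG solution and put $f_*=g'$, $g_*=f'-2\phi w$. By Eqs.~\eqref{eq:BdG} and \eqref{eq:w},
\[
f_*'=cg-Ef,\qquad g_*'=cf-Eg-2\phi'w ,
\]
so that $AZ=(f_*,g_*,f_*',g_*')$. One more derivative and Eq.~\eqref{eq:c} give
\begin{align*}
H_3f_*&=-c'g+Ef'+2\phi^2g'=Eg_*+g,\\
H_1g_*&=-c'f+Eg'+2\phi\phi'f=Ef_*+f .
\end{align*}
These equations say $(AZ)'=UAZ+\dot UZ$, which is Eq.~\eqref{eq:compatible}. The linear potential enters through the constant $-1$ in $c'$.

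Two consequences of Eqs.~\eqref{eq:flow} will be needed. The first is
\begin{equation}
\partial_E(Ew)=\phi'f'-c\phi f+E\phi g .
\label{eq:Ew}
\end{equation}
The second is that $W$ is conserved in $E$ as well. Indeed, the terms in $\dot W$ without $w$ or $\hat w$ cancel in pairs, and the rest is $2w\,E\hat w-2\hat w\,Ew=0$.

\subsection{Transformation to zero energy}
\label{s:zero}

The Goldstone mode $X_{\rm r}=(0,\phi,0,\phi')$ solves the BdG equations at $E=0$. In terms of it,
\begin{equation}
A=R/E+A_0+EA_1,\qquad RZ=2W[X_{\rm r},Z]\,X_{\rm r},
\end{equation}
with $A_0Z=(g',f',cg,cf)$ and $A_1Z=-(0,0,f,g)$. All three matrices are $\Or(1+|z|)$, and $R^2=0$.

We seek a fundamental matrix of Eqs.~\eqref{eq:flow} in the form $K(z,E)E^R$, where $E^R=1+R\ln E$ and $K=\sum_nK_nE^n$. This requires
\begin{equation}
\dot K=[R,K]/E+(A_0+EA_1)K .
\label{eq:K}
\end{equation}
The map $\operatorname{ad}R=[R,\,\cdot\,]$ has vanishing cube. Starting from $K_0=1$ and $K_{-1}=0$, we thus get
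\begin{equation}
K_n=\Big(\frac1n+\frac{\operatorname{ad}R}{n^2}+\frac{(\operatorname{ad}R)^2}{n^3}\Big)(A_0K_{n-1}+A_1K_{n-2}).
\label{eq:recursion}
\end{equation}
By induction, $\|K_n\|\le[C(1+|z|)^3]^n$, so the series converges near $E=0$. Since Eq.~\eqref{eq:K} is linear and has no other finite singularity, $K$ is entire in $E$. The recursion also gives
\begin{equation}
K(z,-E)=\Sigma K(z,E)\Sigma,\qquad\Sigma=\operatorname{diag}(-1,1,-1,1).
\label{eq:parity}
\end{equation}

\paragraph{Solutions at energy $E$.}
Let $X(z)$ be a BdG solution at zero energy. Then $E^RX=X+2\ln E\;W[X_{\rm r},X]\,X_{\rm r}$ is another one. Put $Z=KE^RX$. By Eq.~\eqref{eq:compatible}, the defect $Z'-UZ$ solves Eqs.~\eqref{eq:flow}, so $E^{-R}K^{-1}(Z'-UZ)$ is independent of $E$. On the other hand,
\[
Z'-UZ=(K'+KU|_{E=0}-UK)\,E^RX=\Or(E\ln E).
\]
Letting $E\to0$ shows that the defect vanishes. Since $E^R$ is invertible, $K$ \emph{maps the solutions at zero energy onto those at energy $E$}. It also preserves $W$. This is because $E^R$ does, while the Wronskian of two solutions $KE^RX$ can be evaluated at $E\to0$.

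\paragraph{Growth in $z$.}
For large $|z|$ and $|E|\le|z|^{-4}$, the bound on $K_n$ gives $\|K\|\le2$. From there we integrate $\|\dot K\|\le C|z|(1+1/|E|)\|K\|$ along a ray. As $K$ is symplectic, $\|K^{-1}\|=\|K\|$. Hence, for bounded $E$,
\begin{equation}
\|K^{\pm1}\|\le\exp(C|z|\ln|z|).
\label{eq:Kbound}
\end{equation}
Call a solution \emph{strongly growing} at one end if its norm eventually exceeds $\exp(\nu|z|^{3/2})$, and \emph{strongly decaying} if its norm is eventually below $\exp(-\nu|z|^{3/2})$. By Eq.~\eqref{eq:Kbound}, $K$ preserves both properties.

\paragraph{The physical mode.}
A basis at zero energy is given by
\begin{align*}
X_{\rm r}:&\quad f=0,\quad g=\phi,\\
X_{\rm l}:&\quad f=0,\quad g=\phi\textstyle\int_0^z\phi^{-2}\,\dd z,\\
X_\pm:&\quad H_3f=0,\quad f\to0\text{ for }z\to\pm\infty,\quad g=0 .
\end{align*}
The last two are independent because $H_3=Q^\dagger Q+2\phi^2$ is strictly positive. We normalise them so that
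\begin{equation}
W[X_{\rm r},X_{\rm l}]=W[X_+,X_-]=1 ,
\label{eq:Wronskians}
\end{equation}
while the Wronskians between the two pairs vanish. The potential in $H_3$ rises linearly on both sides. Therefore $X_\pm$ decays strongly at $\pm\infty$ and grows strongly at $\mp\infty$. At $-\infty$, $X_{\rm r}$ decays strongly and $X_{\rm l}$ grows strongly. Growth in $f$ cannot cancel growth in $g$, so only the multiples of $X_{\rm r}$ avoid strong growth at both ends.

Put $Z_j=KX_j$. It follows that \emph{every solution at energy $E$ that is not a multiple of $Z_{\rm r}$ grows strongly at one end at least}. We define the physical mode by
\begin{equation}
(f_E,g_E,f_E',g_E')=\sqrt\pi\,Z_{\rm r}=\sqrt\pi\sum_{n\ge0}E^nK_nX_{\rm r}.
\label{eq:mode}
\end{equation}
This proves (i). It also proves (ii), because a power bound on $f,g$ carries over to $f',g'$ through Eqs.~\eqref{eq:BdG}. The first terms of the series are
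\begin{equation}
\frac{f_E}{\sqrt\pi}=E\phi'-\frac{E^3}6(z\phi)'+\Or(E^5),\qquad
\frac{g_E}{\sqrt\pi}=\phi-\frac{E^2}2z\phi+\Or(E^4).
\label{eq:series}
\end{equation}
Since $RX_{\rm r}=0$, the vector $Z_{\rm r}$ itself solves Eqs.~\eqref{eq:flow}. We use this to prove (iii).

\subsection{Dense side: vanishing phase shift}
\label{s:dense}

Fix a large $z$, put $\kappa=\sqrt2\,\phi$, and form from the components of $Z_{\rm r}$
\[
G_0=g/\phi,\qquad G_1=\sqrt2\,w/\phi,\qquad F=f-\frac{EG_0}{2\phi},\qquad P=f' .
\]
At $E=0$ we have $G_0=1$ and $G_1=F=P=0$. With $g'=\phi'G_0-Ew/\phi$, Eqs.~\eqref{eq:flow} and \eqref{eq:Ew} become
\begin{align}
\dot G_0+\kappa G_1&=\frac P\phi,&
\dot G_1+\frac{G_1}E-\kappa G_0&=\frac{\sqrt2}E\Big(\frac{\phi'}\phi P-cf\Big),
\label{eq:G}\\
\dot F+\frac{EP}{2\phi^2}&=\frac{c'}{2\phi}G_0,&
\dot P+EF&=\Big(c\phi-\frac{E^2}{2\phi}\Big)G_0 .
\label{eq:FP}
\end{align}
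Without their right-hand sides, Eqs.~\eqref{eq:G} are solved by $G_n=J_n(\kappa E)$. The function $Y_0$ cannot appear, because the mode is regular at $E=0$. It remains to bound the corrections.

Let $E=s\,\ee^{\ii\vartheta}$ run along a ray with $0\le s\le s_0$. Define
\[
\omega=\ee^{\kappa|\im E|},\qquad m=\max_s\,\omega^{-1}\big(|G_0|^2+|G_1|^2\big)^{1/2}.
\]
In Eqs.~\eqref{eq:FP}, the coefficients on the left are bounded and those on the right are $\Or(z^{-1/2})$. Since $\omega$ does not decrease along the ray, Gronwall's inequality gives
\begin{equation}
|F|+|P|+|f|\le C\,s\,z^{-1/2}\,m\,\omega .
\label{eq:Fbound}
\end{equation}
The right-hand sides of Eqs.~\eqref{eq:G} are thus at most $Cm\omega/z$.

Let $\Delta$ be the Euclidean norm of $\big(G_0-J_0(\kappa E),\,G_1-J_1(\kappa E)\big)$. In the variable $s$, the singular term in Eqs.~\eqref{eq:G} is a damping with rate $1/s$, which can only decrease $\Delta$. The terms with $\kappa$ have a Hermitian part of norm $\kappa|\sin\vartheta|$. Hence
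\[
\frac{\dd\Delta}{\dd s}\le\kappa|\sin\vartheta|\,\Delta+\frac{Cm\omega}z,\qquad\Delta(0)=0,
\]
and so $\Delta\le Cm\omega/z$. From $|J_n(\kappa E)|\le\omega$ we get $m\le\sqrt2+Cm/z$, that is, $m\le2$ for large $z$. Finally, $\kappa=\sqrt{2z}+\Or(z^{-5/2})$, and we obtain
\begin{equation}
g_E=\sqrt{\pi z}\,J_0(E\sqrt{2z})+\Or(\omega z^{-1/2}),\qquad f_E=\Or(\omega z^{-1/2}),
\label{eq:dense-complex}
\end{equation}
uniformly for bounded complex $E$. For real $E$ we have $\omega=1$, and this is Eq.~\eqref{eq:dense}.

\subsection{Dilute side: tunnelling amplitudes}

Let $z\to-\infty$, put $\epsilon=\phi+|\phi'|$, and let $m(E)$ be the maximum of $\|Z_{\rm r}\|$ between $0$ and $E$. By Eq.~\eqref{eq:Ew}, $|w|\le C|z|\epsilon m$. The terms of Eqs.~\eqref{eq:flow} that contain $\phi$ or $\phi'$ are therefore bounded by $C|z|\epsilon^2m$, and the remaining coefficients are $\Or(|z|)$. Gronwall's inequality gives $m\le\epsilon\,\ee^{C|z|}$.

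Now drop the terms with $\phi$ and $\phi'$, and replace the initial values by their Airy approximation \eqref{eq:phi-dilute}. By the same inequality, this changes $Z_{\rm r}$ by $\Or(\ee^{-2|z|^{3/2}+C|z|})$. The reduced system is solved by
\[
f+g=\sqrt2\,\Ai(-z-E),\qquad f-g=-\sqrt2\,\Ai(E-z),
\]
together with their $z$-derivatives. This proves Eq.~\eqref{eq:dilute} and completes the proof of (i)--(iii).

\section{Waves of finite amplitude}
\label{s:nonlinear}

A wave that is weak in the bulk may be strongly nonlinear at the border, where the density is low. One would then expect an amplitude-dependent phase shift and the emission of harmonics. The following family of exact solutions shows neither.

Let $h(k)$ be real for real $k$, analytic in a strip $|\im k|<3d$, and suppose that it has a bounded primitive there. \emph{No smallness is assumed.} Then the GPE \eqref{eq:GPE} has a solution, smooth for all real $z$ and $t$, such that uniformly in $t$
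\begin{align}
z\to-\infty:\quad&\psi=\Or(\ee^{-d|z|}),
\label{eq:nl-dilute}\\
z\to+\infty:\quad&\psi=\sqrt z\;\ee^{\ii\Theta(z,t)}\,\big[1+\Or(1/z)\big],
\label{eq:nl-dense}
\end{align}
where
\begin{equation}
\Theta(z,t)=\frac1\pi\int_0^\pi h\big(\sqrt{2z}\cos\varphi-t\big)\,\dd\varphi .
\label{eq:Theta}
\end{equation}
If $h$ is periodic, $\psi$ has the same period in time.

\subsection{Construction}

Define the phase
\begin{equation}
\Phi(k)=kz-k^3/3+h(k-t),
\end{equation}
and let $\Gamma_\pm$ be the lines $\im k=\pm d$, oriented from left to right. Solve the linear integral equations
\begin{equation}
a(k)=a_\infty-\int_{\Gamma_+}\frac{\dd s}{2\pi\ii}\frac{\ee^{-\ii\Phi(s)}b(s)}{s-k},\qquad
b(k)=b_\infty+\int_{\Gamma_-}\frac{\dd s}{2\pi\ii}\frac{\ee^{\ii\Phi(s)}a(s)}{s-k}
\label{eq:Fredholm}
\end{equation}
with $(a_\infty,b_\infty)=(1,0)$. The solution of the GPE is
\begin{equation}
\psi(z,t)=\sqrt2\int_{\Gamma_-}\frac{\dd k}{2\pi}\,\ee^{\ii\Phi(k)}a(k).
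\label{eq:psi}
\end{equation}
For $h=0$, this is the known Riemann--Hilbert description of $\phi$ \citep{Flaschka80,Fokas06}. The argument $k-t$ is the drifting spectral parameter of \citet{Chen76}. The essential point is that $h$ changes only the phase of the reflection coefficient $\ee^{\ii\Phi}$ and keeps its modulus at one.

Appendix~\ref{a:existence} proves that Eqs.~\eqref{eq:Fredholm} are uniquely solvable and that $\psi$ obeys Eqs.~\eqref{eq:GPE} and \eqref{eq:nl-dilute}. Appendix~\ref{a:descent} proves Eq.~\eqref{eq:nl-dense}. Periodicity follows because $t$ enters only through $h(k-t)$.

\subsection{Standing waves}

For a finite sum $h(k)=\sum_j\varepsilon_j\sin(E_jk+\chi_j)$ with $E_j>0$, Eq.~\eqref{eq:Theta} gives
\begin{equation}
\Theta=-\sum_j\varepsilon_j\,J_0(E_j\sqrt{2z})\,\sin(E_jt-\chi_j).
\label{eq:standing}
\end{equation}
Each term is of order $z^{-1/4}$ and dominates the error in Eq.~\eqref{eq:nl-dense}. A phase shift, a radiated harmonic or a radiated combination frequency would also be of order $z^{-1/4}$. They are absent for all values of the $\varepsilon_j$.

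These solutions continue the modes of Sec.~\ref{s:modes} to finite amplitude. For $h=\varepsilon\sin Ek$ and fixed $z$,
\begin{equation}
\psi=\phi+\frac{\varepsilon}{\sqrt{2\pi}}\big(u_E\,\ee^{-\ii Et}+v_E\,\ee^{\ii Et}\big)+\Or(\varepsilon^2).
\label{eq:tangent}
\end{equation}
Indeed, at $\varepsilon=0$ the solution is stationary, and it is real by the symmetry $k\to-k^*$. Its asymptotics identify it with $\phi$. The derivative $\partial_\varepsilon\psi$ at $\varepsilon=0$ is linear in $\sin E(k-t)$. It thus contains only the frequencies $\pm E$, and its two amplitudes solve the BdG equations. The estimates \eqref{eq:nl-dilute} and \eqref{eq:nl-dense} also hold for complex $|\varepsilon|\le1$ (see the end of Appendix~\ref{a:descent}), so Cauchy's formula allows us to differentiate them in $\varepsilon$. The derivative is therefore bounded by a power of $|z|$, and it equals $-\ii\sqrt z\,J_0(E\sqrt{2z})\sin Et+\Or(z^{-1/2})$ on the dense side. Property (ii) and Eq.~\eqref{eq:dense} now give Eq.~\eqref{eq:tangent}.

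Without quantum pressure, Eq.~\eqref{eq:GPE} describes shallow water on a plane beach. \citet{Carrier58} found exact standing waves for that problem, but these break above a critical amplitude. The solutions \eqref{eq:psi} are their dispersive counterpart and remain smooth at every amplitude.

\section{Applications}
\label{s:applications}

\subsection{Green function and completeness}

Consider the driven BdG equations
\begin{equation}
\begin{pmatrix}H_3&-E\\-E&H_1\end{pmatrix}\begin{pmatrix}f\\g\end{pmatrix}={\bf j},
\label{eq:driven}
\end{equation}
with a source of compact support. For $\im E>0$ they have exactly one solution that is bounded by a power of $|z|$. Let ${\bf y}_j$ be the column of the first two components of $Z_j$. We show in Appendix~\ref{a:Green} that the corresponding Green function is
\begin{equation}
{\cal G}(x,y;E)={\cal G}_{\rm e}(x,y;E)-\big[2\ln(-\ii E)+\mu_0\big]\,{\bf y}_{\rm r}(x)\,{\bf y}_{\rm r}(y)^{\sf T}.
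\label{eq:Green}
\end{equation}
Here $\mu_0$ is a constant, ${\cal G}_{\rm e}(y,x)={\cal G}_{\rm e}(x,y)^{\sf T}$, and
\begin{equation}
x\le y:\qquad{\cal G}_{\rm e}(x,y;E)={\bf y}_-(x)\,{\bf y}_+(y)^{\sf T}-{\bf y}_{\rm r}(x)\,{\bf y}_{\rm l}(y)^{\sf T}.
\label{eq:Ge}
\end{equation}
All the ${\bf y}_j$ are entire in $E$. The Green function thus continues to every sheet of the logarithm without a pole: \emph{the border supports no bound state and no resonance of any width}. This is the exact form of the non-resonant excitation found by \citet{Diallo15}. The solutions ${\bf y}_\pm$ take the place of their closed channel and do not contribute to the discontinuity of ${\cal G}$.

The discontinuity of the logarithm yields the completeness relation
\begin{equation}
\frac2\pi\int_0^\infty\dd E\,f_E(x)\,g_E(y)=\delta(x-y),
\label{eq:complete}
\end{equation}
in the sense of distributions (Appendix~\ref{a:Green}). Its symmetric part is
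\[
\int_0^\infty\frac{\dd E}\pi\,\big[u_E(x)u_E(y)-v_E(x)v_E(y)\big]=\delta(x-y).
\]
This justifies the mode expansion of the field operator used by \citet{Diallo15}.

\subsection{Density fluctuations}

The boundary mode of \citet{Diallo15} is the combination $\tilde v=u\sin(\theta/2)+v\cos(\theta/2)$ with $\tan\theta=\phi^2/E$. It is now given at all energies by Eq.~\eqref{eq:mode}. With the density $n=\phi^2$, Eq.~\eqref{eq:series} shows that at fixed $z$
\begin{equation}
\tilde v_E=\sqrt\pi\,E\,\frac{n'-1}{2\phi}+\Or(E^3).
\end{equation}
At low energies, this mode therefore measures the deviation of the density gradient from its Thomas--Fermi value $1$.

The local spectrum of density fluctuations at temperature $T$, as defined in the same paper, becomes
\begin{align}
S_{\rm beat}(z,E)&=\frac{\phi^2}\pi(u_E+v_E)^2\coth\frac E{2T}
\nonumber\\
&=2E^2\phi^2\Big[\phi'-\frac{E^2}6(z\phi)'+\dots\Big]^2\coth\frac E{2T},
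\end{align}
where the series converges for every $E$. For $T>0$ and $E\to0$,
\begin{equation}
S_{\rm beat}=TE\,n'(z)^2+\Or(E^3).
\end{equation}
If $\tilde v$ is omitted from $u+v$, one finds $TE+\Or(E^3)$ instead. The boundary mode thus multiplies the low-frequency spectrum by exactly $n'(z)^2$.

The published values $\phi(0)/\sqrt2\approx0.3671$ and $\phi'(0)/\sqrt2\approx0.2954$ \citep{Fornberg14} give $n'(0)^2\approx0.19$. This accounts for the reduction at $z=0$ that was noticed by \citet{Diallo15}. Far inside the condensate, $n'\simeq1+1/(2z^3)$, and the effect turns into a weak enhancement.

\section{Conclusion}

The elementary excitations at a linear turning point can be found exactly. They follow from the Goldstone mode by a differential equation in the energy, and their regularity at $E=0$ excludes the Bessel function $Y_0$ from the bulk wave. This proves the vanishing phase shift observed by \citet{Henkel25}. The same equation fixes the tunnelling amplitudes and the analytic structure of the Green function. The reflection law extends to solutions of the GPE with arbitrary amplitude.

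The results concern mean-field theory with a cubic nonlinearity, an exactly linear potential and motion normal to the border. For the nonlinear waves we have proved existence, but not stability or uniqueness for a given incident wave. A curved trap or a momentum parallel to the border spoils Eq.~\eqref{eq:compatible}. The Green function \eqref{eq:Green} offers a starting point for treating these effects as perturbations.

\appendix

\section{Green function and normalisation}
\label{a:Green}

\paragraph{Fundamental solution.}
The $Z_j$ have the Wronskians \eqref{eq:Wronskians}. At a point $y$, any vector $Z$ can therefore be expanded as
\[
Z=W[Z,Z_{\rm l}]Z_{\rm r}-W[Z,Z_{\rm r}]Z_{\rm l}+W[Z,Z_-]Z_+-W[Z,Z_+]Z_- .
\]
A source ${\bf e}\,\delta(x-y)$ requires the jump $Z=(0,-{\bf e})$, for which $W[Z,Z_j]={\bf y}_j(y)^{\sf T}{\bf e}$. This is the jump of Eq.~\eqref{eq:Ge}. Hence ${\cal G}_{\rm e}\,{\bf j}$ solves Eq.~\eqref{eq:driven} for every $E$, and it has no strong growth at either end.

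\paragraph{Outgoing wave.}
The operator ${\cal H}=QH_3Q^\dagger$ is non-negative on test functions (smooth, with compact support). Take its Friedrichs extension in $L^2(\mathbb R)$, and write $(s|p)=\int s\,p\,\dd z$. For $\im E>0$ and a real test function $s$, put
\[
\xi=({\cal H}-E^2)^{-1}s,\qquad f=Q^\dagger\xi/E,\qquad g=H_3f/E .
\]
Then $Qg=\xi+s/E^2$, so $(f,g)$ solves Eq.~\eqref{eq:driven} with ${\bf j}=(0,Q^\dagger s/E^2)$.

The operator ${\cal H}$ has leading term $\partial_z^4$, and its other coefficients are polynomials in $z$, $\phi$, $\phi'$ and $\phi'/\phi$. They are bounded by powers of $|z|$. Interior estimates on intervals whose length is an inverse power of $|z|$ then turn the $L^2$ bound on $\xi$ into a power bound on $f,g,f',g'$. This bound is locally uniform in $E$.

By Sec.~\ref{s:zero}, $(f,g)$ differs from ${\cal G}_{\rm e}\,{\bf j}$ by a multiple of ${\bf y}_{\rm r}$. To the right of the source, it is therefore a combination of ${\bf y}_+$, ${\bf y}_{\rm r}$ and ${\bf y}_{\rm l}$, with coefficients analytic in $E$. The coefficient of ${\bf y}_{\rm l}$ is $-(s|Qg_{\rm r})/E^2$, where $g_{\rm r}=g_E/\sqrt\pi$. Near any given $E$ we can make it non-zero by the choice of $s$, since $Qg_{\rm r}\equiv0$ would imply $Z_{\rm r}=0$. Consequently, there is a solution
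\[
Z_{\rm out}=Z_{\rm l}+\mu(E)Z_{\rm r}
\]
that is bounded by a power for $z>0$, locally uniformly in $E$. By Eq.~\eqref{eq:dense-complex}, $Z_{\rm r}$ grows faster than any power when $\im E>0$. Thus $\mu$ is unique and analytic in the upper half-plane. With (ii), the same growth shows that the power-bounded solution of Eq.~\eqref{eq:driven} is unique.

Both $Z_{\rm r}$ and $KE^RX_{\rm l}=Z_{\rm l}+2\ln E\,Z_{\rm r}$ solve Eqs.~\eqref{eq:flow}. It follows that
\[
\dot Z_{\rm out}-AZ_{\rm out}=(\dot\mu-2/E)\,Z_{\rm r}.
\]
By Cauchy's formula, the left-hand side is bounded by a power of $z$. Hence $\dot\mu=2/E$, which proves Eq.~\eqref{eq:Green}.

\paragraph{Spectral measure.}
From $\xi=Qg-s/E^2$ we now have
\[
(s|({\cal H}-E^2)^{-1}s)=\frac{(s|Q\,{\cal G}_{{\rm e},22}\,Q^\dagger s)-(s|s)}{E^2}-\mu(E)\frac{(s|Qg_{\rm r})^2}{E^2}.
\]
The first numerator is entire, and it is even in $E$ by Eq.~\eqref{eq:parity}. It vanishes at $E=0$. Indeed, at that energy the function $Q\,{\cal G}_{{\rm e},22}\,Q^\dagger s-s$ is annihilated by $Q^\dagger$ and is zero to the left of the source. The first term is therefore entire in $E^2$.

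In the second term, $Qg_{\rm r}$ is even and $\Or(E^2)$, so there is no pole at $E=0$. For $E>0$, we have $\mu(E)-\mu(-E)=-2\pi\ii$. Stone's formula and polarisation give, for real test functions,
\begin{equation}
\frac2\pi\int_0^\infty\frac{\dd E}E\,(s|Qg_E)(p|Qg_E)=(s|p).
\label{eq:Stone}
\end{equation}

\paragraph{Completeness.}
Consider
\[
\Lambda(s,p)=\frac2\pi\int_0^\infty\dd E\,(s|f_E)(p|g_E)-(s|p).
\]
Since $E(s|f_E)=(Qs|Qg_E)$, Eq.~\eqref{eq:Stone} shows that $\int E\,(s|f_E)^2\,\dd E$ is finite. Together with $E(p|g_E)=(H_3p|f_E)$, this makes the integral in $\Lambda$ absolutely convergent.

Equation~\eqref{eq:Stone} also gives $\Lambda(s,Q^\dagger p)=0$. Every test function orthogonal to $\phi$ is of the form $Q^\dagger p$, so $\Lambda(s,p)=\lambda(s)\,(\phi|p)$ with a linear functional $\lambda$. The first of Eqs.~\eqref{eq:flow} implies
\[
\partial_E(s|f_E)^2=-2\,(s|f_E)(s'|g_E).
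\]
Now $(s|f_E)$ vanishes at $E=0$ and tends to zero along a sequence $E\to\infty$. Since also $(s|s')=0$, we get $\Lambda(s,s')=0$, that is, $\lambda(s)\,(\phi'|s)=0$ for all $s$. A product of two linear functionals vanishes identically only if one of them does. Hence $\lambda=0$, which is Eq.~\eqref{eq:complete}.

\section{Existence of the nonlinear waves}
\label{a:existence}

\paragraph{Solvability.}
On $\Gamma_\pm$ we have, uniformly in $t$,
\begin{equation}
|\ee^{\mp\ii\Phi}|\le C\exp\big[d\,z-d\,(\operatorname{Re}k)^2\big].
\label{eq:Gauss}
\end{equation}
Regard Eqs.~\eqref{eq:Fredholm} as a system for bounded continuous functions $a$ on $\Gamma_-$ and $b$ on $\Gamma_+$. Its integral operator is compact and depends smoothly on $z$ and $t$. By the Fredholm alternative, it suffices to exclude non-zero solutions with $a_\infty=b_\infty=0$.

Take such a solution and consider it between the two lines. The row $m^+=(a-\ee^{-\ii\Phi}b,\;b)$ continues analytically to the upper half-plane, and $m^-=(a,\;b-\ee^{\ii\Phi}a)$ to the lower one. Both are $\Or(1/k)$ there. Closing the contour in the upper half-plane, and using that $\Phi$ is real on the real axis, we find
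\[
0=\operatorname{Re}\int_{\mathbb R}m^+(m^-)^\dagger\,\dd k=\int_{\mathbb R}|a-\ee^{-\ii\Phi}b|^2\,\dd k .
\]
This is the usual vanishing argument \citep{Zhou89}, but here it gives only $b=\ee^{\ii\Phi}a$. By continuation, that identity holds throughout the strip. Thus $b$ is bounded and analytic above $\Gamma_-$ and decays like a Gaussian along $\Gamma_-$. A non-zero bounded analytic function in a half-plane has a convergent boundary integral $\int\ln|b|\,(1+|k|^2)^{-1}|\dd k|$. Hence $b=0$, and then $a=0$.

The system is therefore uniquely solvable for all real $z$ and $t$, and $\psi$ is smooth. For $z\to-\infty$, Eq.~\eqref{eq:Gauss} and the Neumann series give Eq.~\eqref{eq:nl-dilute}.

\paragraph{Equation of motion.}
Let $M(k)$ be the matrix whose rows $(a,b)$ solve Eqs.~\eqref{eq:Fredholm} with the limits $(1,0)$ and $(0,1)$. Its boundary values from above and below obey $M_+=M_-J$, where
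\begin{equation}
J=\begin{pmatrix}1&0\\-\ee^{-\ii\Phi}&1\end{pmatrix}\text{ on }\Gamma_+,\qquad
J=\begin{pmatrix}1&\ee^{\ii\Phi}\\0&1\end{pmatrix}\text{ on }\Gamma_- .
\label{eq:jumps}
\end{equation}
We have $\det M=1$. Because of Eq.~\eqref{eq:Gauss}, there is an expansion $M\sim1+M_1/k+\dots$ that may be differentiated. Uniqueness implies $M(k)=\sigma_1M(k^*)^*\sigma_1$, where $\sigma_j$ are the Pauli matrices and the star conjugates each entry. With Eq.~\eqref{eq:psi}, it follows that
\[
\hat q:=\frac\ii2[M_1,\sigma_3]=\begin{pmatrix}0&q\\q^*&0\end{pmatrix},\qquad
q=-\ii(M_1)_{12}=\frac\psi{\sqrt2}.
\]

The jumps \eqref{eq:jumps} are constant matrices conjugated by $\ee^{\ii\Phi\sigma_3/2}$. Put ${\cal D}=\partial_t+\partial_k$. Then $\partial_z\Phi=k$ and ${\cal D}\Phi=z-k^2$, so $h$ drops out of both derivatives. The matrices
\[
L=\Big(M'+\frac{\ii k}2M\sigma_3\Big)M^{-1},\qquad
B=\Big({\cal D}M+\frac\ii2(z-k^2)M\sigma_3\Big)M^{-1}
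\]
therefore have no jumps, and they are polynomials in $k$ by Liouville's theorem. In particular, $L=\ii k\sigma_3/2+\hat q$.

The matrix $\Pi=M\sigma_3M^{-1}$ obeys $\Pi'=[L,\Pi]$ and $\Pi^2=1$. These relations fix its expansion,
\[
\Pi=\sigma_3-\frac{2\ii\hat q}k+\frac{2\sigma_3(|q|^2-\hat q')}{k^2}+\dots,
\]
and we find $B=-kL+\ii\sigma_3(z/2-|q|^2+\hat q')$. Since $\partial_z$ and ${\cal D}$ commute,
\[
0={\cal D}L-B'+[L,B]=\partial_t\hat q-\ii\sigma_3\big[\hat q''+(z-2|q|^2)\hat q\big].
\]
The upper right entry is the GPE \eqref{eq:GPE}.

\section{Nonlinear waves on the dense side}
\label{a:descent}

We apply the steepest descent method, as used for $h=0$ by \citet{Deift95} and \citet{Baik99}. The additional step is a bound on the contribution of $h$ that is uniform in $z$ and $t$. Let $k_0=\sqrt{2z}$, and let $r(k)=(k^2-k_0^2)^{1/2}\sim k$ have its cut on $I=[-k_0,k_0]$.

\paragraph{Splitting the phase.}
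Define
\[
D(k)=\frac{r(k)}\pi\int_I\frac{h(s-t)\,\dd s}{(k-s)\sqrt{k_0^2-s^2}},\qquad\eta(k)=h(k-t)-D(k).
\]
The function $D$ is analytic off $I$, and $D(\infty)=\Theta$. For $|\im k|\le d$, the residue theorem gives
\[
\eta(k)=\frac{r(k)}{2\pi\ii}\oint\frac{h(s-t)\,\dd s}{r(s)\,(s-k)},
\]
where the contour runs anticlockwise along the boundary of the strip $|\im s|<2d$. Thus $\eta/r$ is analytic, and $\eta_+=-\eta_-$ on $I$.

To bound $\eta$, integrate by parts, using the bounded primitive of $h$. Put $x=|s-k|$ and $2y=|s-k_0|^{-1}+|s+k_0|^{-1}$. The triangle inequality gives $|r(k)/r(s)|\le1+xy$, and $|\partial_s\ln r(s)|\le y$. Hence
\[
\Big|\partial_s\frac{r(k)}{r(s)(s-k)}\Big|\le\Big(\frac1x+y\Big)^2 .
\]
The integral of this expression along the contour is at most $C/d$. Therefore $|\eta|\le C$ for $|\im k|\le d$, uniformly in $z$ and $t$.

Now put $\Omega=-r^3/3+\eta$. The difference
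\[
\gamma=\Phi-\Omega=kz-k^3/3+r^3/3+D
\]
is analytic off $I$. Because $k_0^2=2z$, it equals $\Theta+\Or(1/k)$ at infinity.

\paragraph{Deforming the contours.}
Lower the middle part of $\Gamma_+$ onto $I$, and connect it to the remaining horizontal half-lines along $\arg(k-k_0)=\pi/3$ and $\arg(k+k_0)=2\pi/3$. Move $\Gamma_-$ to the mirror image of this contour. This changes $M$ only in a bounded region. The matrix $S=\ee^{-\ii\Theta\sigma_3/2}M\,\ee^{\ii\gamma\sigma_3/2}$ tends to $1$ at infinity. Its jumps on the upper arcs, on $I$ and on the lower arcs are, respectively,
\[
\begin{pmatrix}1&0\\-\ee^{-\ii\Omega}&1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\-1&\ee^{\ii\Omega_+}\end{pmatrix},\qquad
\begin{pmatrix}1&\ee^{\ii\Omega}\\0&1\end{pmatrix}.
\]
Remove discs of radius $d/2$ around $\pm k_0$. On the rest of $I$,
\[
|\ee^{\ii\Omega_+}|\le C\exp\big[-(k_0^2-k^2)^{3/2}/3\big]\le C\exp(-\nu k_0^{3/2}).
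\]
On the rest of the upper right arc, $\frac32\arg(k-k_0)\le\arg r^3\le3\pi/4$ for large $k_0$. Hence
\[
\im r^3\ge\nu\,\im k\;|k-k_0|^{1/2}|k+k_0|^{3/2},
\]
and the off-diagonal entry is $\Or(\exp(-\nu|k|^{3/2}))$. The other three arcs follow by symmetry.

\paragraph{Approximate solution.}
Outside the discs, we use
\[
N=\frac12\begin{pmatrix}\rho+\rho^{-1}&-\ii(\rho-\rho^{-1})\\ \ii(\rho-\rho^{-1})&\rho+\rho^{-1}\end{pmatrix},\qquad
\rho=\Big(\frac{k-k_0}{k+k_0}\Big)^{1/4}.
\]
This matrix has the jump $\ii\sigma_2$ on $I$. Outside the discs $N^{\pm1}=\Or(k_0^{1/4})$, and $N_{12}\sim\ii k_0/(2k)$ at infinity.

In the disc around $k_0$, use the conformal coordinate $\zeta=4^{-2/3}(k^2-k_0^2)$, for which $\zeta^{3/2}=r^3/4$. The functions
\[
y_1=\ee^{\ii\pi/3}\Ai(\ee^{\ii\pi/3}\zeta),\qquad y_2=-\ee^{-\ii\pi/3}\Ai(\ee^{-\ii\pi/3}\zeta)
\]
satisfy $y_1-y_2=\Ai(-\zeta)$. Let ${\cal A}(\zeta)$ have the first row $(y_1,y_2)$ between the two arcs, $(y_1-y_2,\,y_2)$ above the contour and $(y_1,\,y_2-y_1)$ below it. Its second row is the $\zeta$-derivative of the first. The Airy asymptotics give, in all three sectors,
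\[
{\cal A}=\zeta^{-\sigma_3/4}\,{\cal C}\,\big[1+\Or(\zeta^{-3/2})\big]\,\ee^{-\frac{2\ii}3\zeta^{3/2}\sigma_3},\qquad
{\cal C}=\frac{\ee^{\ii\pi/4}}{2\sqrt\pi}\begin{pmatrix}1&\ii\\-\ii&-1\end{pmatrix}.
\]
Define
\[
N_{\rm loc}=\big[N\,\ee^{\ii\eta\sigma_3/2}\,{\cal C}^{-1}\zeta^{\sigma_3/4}\big]\,{\cal A}\,\ee^{-\ii\Omega\sigma_3/2}.
\]
Both $N\ee^{\ii\eta\sigma_3/2}$ and $\zeta^{-\sigma_3/4}{\cal C}$ have the jump $\ii\sigma_2$ on $I$. The bracket thus has no jump, and it is analytic because its singularity at $k_0$ is at most an inverse square root. So $N_{\rm loc}$ has exactly the jumps of $S$. On the boundary of the disc, $|\zeta|\ge\nu k_0$ and $\eta$ is bounded, which gives
\[
N_{\rm loc}N^{-1}=1+\Or(k_0^{1/2}k_0^{-3/2})=1+\Or(1/k_0).
\]
The disc around $-k_0$ is reduced to this case by the substitution $M(k)\to\sigma_1M(-k)\sigma_1$, which replaces $h(k-t)$ by $-h(-k-t)$.

\paragraph{Error estimate.}
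Let ${\cal E}=SN^{-1}$ outside the discs and ${\cal E}=SN_{\rm loc}^{-1}$ inside. Its jump differs from $1$ by $\Or(1/k_0)$ in both $L^1$ and $L^\infty$. The contour consists of a fixed number of segments, half-lines and circles, so its Cauchy operator is bounded on $L^2$ uniformly in $z$ \citep{David84}. The Neumann series for this small-norm problem \citep{Fokas06} shows that the $1/k$ coefficient of ${\cal E}$ is $\Or(1/k_0)$. Undoing the transformations, we obtain
\[
\psi=-\ii\sqrt2\,(M_1)_{12}=\ee^{\ii\Theta}\big[k_0/\sqrt2+\Or(1/k_0)\big],
\]
which is Eq.~\eqref{eq:nl-dense}.

Neither this argument nor the proof of Eq.~\eqref{eq:nl-dilute} uses that $h$ is real. For $h=\varepsilon\sin Ek$ with complex $|\varepsilon|\le1$ and large $|z|$, they construct a solution $M$ with $\det M=1$. Liouville's theorem then excludes homogeneous solutions of Eqs.~\eqref{eq:Fredholm}. Hence $\psi$ is analytic in $\varepsilon$ and obeys the same estimates uniformly, as required for Eq.~\eqref{eq:tangent}.

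\end{document}
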